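\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rq}{\mathcal{R}_q(\Pi_+)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pev}{\mathcal{P}^{\mathrm{even}}}
\newcommand{\Pod}{\mathcal{P}^{\mathrm{odd}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{On a Short Proof of the Parametrization Theorem for the Even and Odd
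Truncated Matricial Hamburger Moment Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fritzsche, Kirstein and M\"adler parametrized all solutions of the truncated
matricial Hamburger moment problem, for either parity and with no nondegeneracy
assumption. We give a short proof of their theorem. The remainders in the
asymptotic expansions of a function and of its Schur transform obey one
inequality, which is symmetric in the two remainders. It settles the Schur step
and its inverse for all orders at once. Degeneracy is removed by restricting each
step to the range of the zeroth moment, and the algebraic part of the argument is
one congruence of block Hankel matrices. The only results quoted are Nevanlinna's
integral representations.
\end{abstract}

\tableofcontents

\section{Introduction}

Matrix moment problems on the real line go back to M.~G.~Krein~\cite{Kr}. The
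truncated Hamburger problem with highest moment of even order has since been
treated by Potapov's matrix inequalities (Kovalishina~\cite{Ko},
Bolotnikov~\cite{Bo}), by reproducing kernels (Dym~\cite{Dy}), by extensions of
symmetric operators (Adamyan/Tkachenko~\cite{AT}, Zagorodnyuk~\cite{Za}), and by a
matrix form of Nevanlinna's continued fraction algorithm~\cite{Ne}
(Chen/Hu~\cite{CH}). If the highest order is odd, an asymptotic expansion no longer
characterizes the solutions, and an integrability condition has to be added. The
scalar odd problem was parametrized by Derkach, Hassi and de~Snoo~\cite{DHS}.
Fritzsche, Kirstein and M\"adler~\cite{FKM} then solved the matrix problem for both
parities and arbitrary degeneracy. Later work such as~\cite{FKKM} builds on their
paper, and we know of no other proof in this generality.

Our purpose is to reprove the main theorems of~\cite{FKM}. The statement, the
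algorithm and the plan of iterating one Schur step are taken from that paper, which
in turn draws on~\cite{CH,DHS}. What we contribute is a shorter way to justify the
step. In \cite[Sections~9 and~10]{FKM} the step and its inverse are studied
separately, each in four cases (order $0$, order $1$, higher even order, higher odd
order), with the help of explicit formulas for the transformed remainders. Here all
eight cases follow from the inequality~\eqref{key}, and neither remainder is ever
solved for. The proof in~\cite{FKM} also depends on two companion papers, one on
subclasses and Moore--Penrose inverses of Herglotz--Nevanlinna
functions~\cite{FKM12} and one on the algorithm for sequences~\cite{FKMS}. We use
neither. On the range of the zeroth moment all inverses in the step are ordinary
ones, and what we need about sequences follows from the congruence~\eqref{cong}.

Several ingredients have known models. Inverting an asymptotic expansion through a
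product identity is the usual scalar argument; see \cite[Section~2.4]{DHS} and
compare \cite[Lemma~3.3.6]{Ak} and~\cite{ADL}. Our inequality is a matrix version
of it that also controls the integrability condition. Passing to a smaller space at
each step is standard in the operator Schur algorithm (see, e.\,g.,~\cite{Ar}).
The identity behind~\eqref{cong} is of the classical Bezoutian type, and Bezoutians
were applied to this problem in~\cite{CH}.

We now fix the notation. Unless stated otherwise, matrices are complex and of size
$q\times q$. We write $X^+$ for the Moore--Penrose inverse, $\norm{X}$ for the
operator norm, and $\im X=(X-X^*)/(2i)$. The symbols $X\ge0$ and $X>0$ mean
non-negative and positive Hermitian. A \emph{measure} is a countably additive
mapping $\sigma$ from the Borel sets of $\R$ to the matrices $X\ge0$. A function
is $\sigma$-integrable if it is integrable for each scalar measure $u^*\sigma u$,
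$u\in\C^q$. Throughout, $m\ge0$ is an integer and $n=\lfloor m/2\rfloor$.

\begin{prob}[$\mathsf{M}(s)$]
Given matrices $s=(s_j)_{j=0}^m$, find all measures $\sigma$ for which
$\int_\R t^j\,\sigma(dt)$ exists and equals $s_j$ for $j=0,\dots,m$.
\end{prob}

Let $H_r=(s_{j+k})_{j,k=0}^r$. We call $s$ \emph{extendable} (``Hankel
non-negative definite extendable'' in~\cite{FKM}) if it can be continued to
$(s_j)_{j=0}^{2n+2}$ with $H_{n+1}\ge0$. This condition is known to be equivalent
to solvability \cite[Theorem~6.6]{FKM11}, so assuming it loses nothing. We do not
use this equivalence. For extendable $s$ put $L_0=s_0$ and
\[
 L_n=L_n[s]=s_{2n}-Y^*H_{n-1}^+Y,\qquad Y^*=(s_n,\dots,s_{2n-1}),\qquad n\ge1 .
\]
Our goal is Theorem~\ref{main}. It describes the solutions by a linear fractional
transformation, whose parameter runs through a class determined by $L_n$ and the
parity of $m$.

\section{The Class $\Rq$ and Some of Its Subclasses}

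This section introduces the function classes that serve as solutions and as
parameters. Let $\Pi_+$ be the open upper half plane, and let $\Rq$ consist of the
holomorphic matrix functions $F$ on $\Pi_+$ with $\im F\ge0$. The
\emph{Stieltjes transform} of a measure $\sigma$ is
$F(z)=\int_\R(t-z)^{-1}\sigma(dt)$. All limits and $O$-terms in $z$ refer to
$z=iy$, $y\to+\infty$. The following theorem is classical; see
\cite[Chapter~3]{Ak} for $q=1$, from which the matrix case follows by
polarization, and \cite[Section~5]{GT}.

\begin{thm}[Nevanlinna]\label{nev}\leavevmode
\begin{enumerate}
\item[(a)] The members of $\Rq$ are exactly the functions
\begin{equation}\label{rep}
 \alpha+z\beta+\int_\R\frac{1+tz}{t-z}\,\nu(dt)
\end{equation}
with $\alpha=\alpha^*$, $\beta\ge0$ and a measure $\nu$. A function $F\in\Rq$
determines its triple $(\alpha,\beta,\nu)$, and $\beta=\lim F(z)/z$.
\item[(b)] The Stieltjes transform maps the measures bijectively onto the set of
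all $F\in\Rq$ with $F(z)=O(1/y)$.
\end{enumerate}
\end{thm}

Let $\cF[s]$ be the set of Stieltjes transforms of the solutions of
Problem~$\mathsf{M}(s)$. By Theorem~\ref{nev}(b), it suffices to describe this set.

\begin{defn}\label{small}
A continuous matrix function $R$ on $\Pi_+$ is \emph{$m$-small} if $R(iy)\to0$
and, in case $m$ is odd, also
\[
 \int_1^\infty\norm{\im R(iy)}\,\frac{dy}{y}<\infty .
\]
For $A\ge0$ consider the functions $G\in\Rq$ with $\ker A\subseteq\ker G(z)$ for
all $z\in\Pi_+$. Those for which $G(z)/z$ is $0$-small form the class $\Pev_q[A]$.
Those for which $G$ is $1$-small form the class $\Pod_q[A]$.
\end{defn}

Smallness depends only on the parity of $m$. The $m$-small functions form a real
vector space, which contains every continuous function that is $O(1/y)$. In
\cite{FKM} the classes $\cF[s]$, $\Pev_q[A]$, $\Pod_q[A]$ are defined through the
triple in~\eqref{rep}. Appendix~\ref{app} checks that the definitions agree.

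A matrix $X$ is \emph{carried by} a subspace $E\subseteq\C^q$ if $X=X_E\oplus0$
with respect to $\C^q=E\oplus E^\perp$. The restriction $X\mapsto X_E$ respects
sums, products, adjoints, norms, positivity and Moore--Penrose inverses.

\begin{rem}\label{mat}\leavevmode
\begin{enumerate}
\item[(a)] Let $\im X\ge0$. If $Xu=0$, then $u^*(\im X)u=0$, so $(\im X)u=0$ and
$X^*u=0$. Hence, for Hermitian $A$, the inclusion $\ker A\subseteq\ker X$ holds
exactly when $X$ is carried by $\ran A$.
\item[(b)] If $\im X>0$, then $X$ is invertible and
$\im(-X^{-1})=(X^{-1})^*(\im X)X^{-1}>0$.
\item[(c)] A measure satisfies $0\le\sigma(\Delta)\le\sigma(\R)$. Hence every
$F\in\cF[s]$ is carried by $\ran s_0$.
\end{enumerate}
\end{rem}

\section{On a Hamburger--Nevanlinna Type Lemma}

We next express the moment conditions in the language used for the parameters. For
an integer $k\ge-2$ define the remainder
\[
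 R_k[F;s](z)=z^{k+1}\Bigl(F(z)+\sum_{j=0}^{k}s_jz^{-j-1}\Bigr),
\]
where the sum is empty if $k<0$. The following lemma is known. Its scalar form is
\cite[Theorem~3.2.1]{Ak} for even $m$ and comes from~\cite{HSW} for odd $m$; the
matrix form is in \cite[Section~6]{FKM}. We include a proof.

\begin{lem}\label{HN}
Let $s_0,\dots,s_m$ be Hermitian and $F\in\Rq$. Then $F\in\cF[s]$ if and only if
$R_m=R_m[F;s]$ is $m$-small.
\end{lem}

\begin{proof}
Either condition gives $F=O(1/y)$, so $F$ is the Stieltjes transform of a measure
$\sigma$. By polarization, either condition holds if and only if it holds for all
the scalar data $u^*Fu$, $u^*s_ju$. We may therefore take $q=1$.

We use induction on $m$. If $m\ge1$ and $R_m$ is $m$-small, then
$R_{m-1}=(R_m-s_m)/z=O(1/y)$ is $(m-1)$-small. So, in proving either implication,
we may assume that $\sigma$ has the moments $s_0,\dots,s_{m-1}$. Summing a
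geometric progression then gives
\begin{equation}\label{Rm}
 R_m(z)=s_m+\int_\R\frac{z}{t-z}\,t^m\,\sigma(dt),
 \qquad\text{where}\quad\frac{iy}{t-iy}=\frac{-y^2+ity}{t^2+y^2}.
\end{equation}
If $m$ is even, monotone convergence yields
\[
 \re R_m(iy)\to s_m-\int_\R|t|^m\,\sigma(dt)\in[-\infty,\infty).
\]
If $m$ is odd, then $\im R_m(iy)\ge0$, and Tonelli's theorem yields
\[
 \int_1^\infty\im R_m(iy)\,\frac{dy}{y}=\int_\R|t|^m\arctan|t|\,\sigma(dt).
\]
In both cases, smallness of $R_m$ forces $\int|t|^m\,\sigma(dt)<\infty$. Once this
integral is finite, the integrability condition for odd $m$ holds, and
\eqref{Rm} gives $R_m(iy)\to s_m-\int t^m\,\sigma(dt)$ by dominated convergence.
Both implications follow.
\end{proof}

\section{On the Schur Algorithm for Sequences of Matrices}

We recall the algorithm of~\cite{FKMS} and prove the properties that we need. For
a finite or infinite sequence $s=(s_j)$ put
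\[
 s_0^\sharp=s_0^+,\qquad
 s_k^\sharp=-s_0^+\sum_{j=0}^{k-1}s_{k-j}s_j^\sharp,\qquad
 s_j^{(1)}=-s_0s_{j+2}^\sharp s_0 .
\]
Thus $s_j^{(1)}$ depends only on $s_0,\dots,s_{j+2}$. If $s=(s_j)_{j=0}^m$ and
$m\ge2$, then $s^{(1)}=(s_j^{(1)})_{j=0}^{m-2}$ is the \emph{first Schur transform}
of $s$. Its iterates are $s^{(k)}=(s_j^{(k)})_{j=0}^{m-2k}$, $0\le k\le n$, with
$s^{(0)}=s$.

Suppose that $A=s_0$ is invertible, and continue a finite sequence by zeros. The
recursion says that $\sum s_j^\sharp w^j$ is the inverse of the formal power
series $S(w)=\sum s_jw^j$. With $S_1(w)=\sum s_j^{(1)}w^j$ we therefore have
\begin{equation}\label{formal}
 AS(w)^{-1}A=A-s_1w-w^2S_1(w).
\end{equation}

The conclusions of the next lemma can be found in~\cite{FKMS}.

\begin{lem}\label{alg}
Let $s=(s_j)_{j=0}^m$ be extendable, and let $E=\ran s_0$.
\begin{enumerate}
\item[(a)] We have $s_0\ge0$, and all $s_j$ are Hermitian and carried by $E$.
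\item[(b)] If $m\ge2$, then $s^{(1)}$ is extendable, its terms are carried by $E$,
and $L_{n-1}[s^{(1)}]=L_n[s]$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a continuation with $H_{n+1}\ge0$.

(a) Clearly $s_0\ge0$ and $s_j^*=s_j$. If $s_{2k}u=0$ with $k\le n$, then by
positivity the whole block column of $H_{n+1}$ containing this diagonal block
annihilates $u$. In particular $s_{2k+1}u=0$, and $s_{2k+2}u=0$ if $k<n$. By
induction, $\ker s_0\subseteq\ker s_j$ for all $j\le2n+1$.

(b) The case $s_0=0$ is trivial by~(a). Let $P$ be the orthogonal projection onto
$E$. Replacing $s_{2n+2}$ by $Ps_{2n+2}P$ compresses $H_{n+1}$ by
$\diag(P,\dots,P)$ and so preserves its positivity. Now all $s_j$, and hence all
$s_j^{(1)}$, are carried by $E$. Restricting to $E$, we may assume $A=s_0>0$.

Form the series $S$ and $S_1$ for the continued sequence, and put
\[
 K_S(v,w)=\frac{vS(v)-wS(w)}{v-w}=\sum_{j,k\ge0}s_{j+k}v^jw^k .
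\]
By~\eqref{formal},
\[
 AS(v)^{-1}K_S(v,w)S(w)^{-1}A
 =\frac{vAS(w)^{-1}A-wAS(v)^{-1}A}{v-w}=A+vwK_{S_1}(v,w).
\]
Write $S(w)^{-1}A=\sum c_jw^j$. Then $c_0=I$, and $AS(v)^{-1}=\sum c_j^*v^j$
because the $s_j$ are Hermitian. Let $C_r=(c_{k-j})_{j,k=0}^r$, with $c_j=0$ for
$j<0$. Comparing coefficients, we obtain
\begin{equation}\label{cong}
 C_r^*H_rC_r=\diag\bigl(A,H_{r-1}^{(1)}\bigr),\qquad
 H_{r-1}^{(1)}=\bigl(s_{j+k}^{(1)}\bigr)_{j,k=0}^{r-1}.
\end{equation}
For $r=n+1$ this gives $H_n^{(1)}\ge0$, so $s^{(1)}$ is extendable. Finally,
completing the square gives the usual formula for a Schur complement,
\[
 u^*L_n[s]u=\min\{x^*H_nx : x=(x_0,\dots,x_n)\in(\C^q)^{n+1},\ x_n=u\}.
\]
The substitution $x\mapsto C_nx$ is bijective and does not change $x_n$. By
\eqref{cong} with $r=n$, the minimum therefore equals $u^*L_{n-1}[s^{(1)}]u$.
\end{proof}

\section{On the Schur Step and Its Inverse}

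This section contains the central argument. As in~\cite{FKM}, we consider the
transforms
\[
 \Psi_{A,B}(F)=B-zA-AF^+A,\qquad
 \Phi_{A,B}(G)=-A\bigl(zI+A^+(G-B)\bigr)^{+}.
\]
For an extendable sequence $s=(s_j)_{j=0}^m$ let
\[
 \cG[s]=\begin{cases}
 \Pev_q[s_0],&m=0,\\
 \Pod_q[s_0],&m=1,\\
 \cF[s^{(1)}],&m\ge2.
 \end{cases}
\]

\begin{prop}\label{step}
Let $s=(s_j)_{j=0}^m$ be extendable. Put $A=s_0$ and $B=s_1$, where $B=0$ if
$m=0$. For each $G\in\cG[s]$, the function $D=zI+A^+(G-B)$ is invertible throughout
$\Pi_+$. The mapping $\Phi_{A,B}$ is a bijection from $\cG[s]$ onto $\cF[s]$, and
its inverse is $\Psi_{A,B}$.
\end{prop}

\begin{proof}
Let $E=\ran A$, and write $R=R_m[F;s]$ and $Q=R_{m-2}[G;s^{(1)}]$. Thus $Q=G/z$ if
$m=0$ and $Q=G$ if $m=1$. By Definition~\ref{small}, Remark~\ref{mat} and
Lemmas~\ref{HN} and~\ref{alg}, we have for every $m\ge0$
\begin{equation}\label{classes}
\begin{aligned}
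 \cF[s]&=\{F\in\Rq : F\text{ is carried by }E\text{ and }R\text{ is $m$-small}\},\\
 \cG[s]&=\{G\in\Rq : G\text{ is carried by }E\text{ and }Q\text{ is $m$-small}\}.
\end{aligned}
\end{equation}
The data are carried by $E$ as well. On $E^\perp$ the matrix $D$ acts as $zI$ and
both transforms vanish. If $A=0$, both sets are $\{0\}$. Otherwise we restrict to
$E$, and so we may assume $A>0$.

\emph{Positivity.} Let $G\in\cG[s]$. Then $AD=zA-B+G$ has positive imaginary part.
By Remark~\ref{mat}(b), $D$ is invertible and $F=\Phi_{A,B}(G)=-A(AD)^{-1}A$ lies
in $\Rq$.

Conversely, let $F\in\cF[s]$ have the measure $\sigma$. Since $\sigma(\R)=A>0$, we
have $\im F(z)=\im z\int|t-z|^{-2}\sigma(dt)>0$. Hence $-AF^{-1}A\in\Rq$. As
$-zF\to A$, the coefficient $\beta$ of this function in~\eqref{rep} is
$\lim A(-zF)^{-1}A=A$. By Theorem~\ref{nev}(a), $G=\Psi_{A,B}(F)$ lies in $\Rq$.

In both situations $F$ and $G$ are linked by the equation
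\begin{equation}\label{link}
 (-zF)\,A^{-1}\Bigl(A+\frac{G-B}{z}\Bigr)=A ,
\end{equation}
which is equivalent to $F=\Phi_{A,B}(G)$ and also to $G=\Psi_{A,B}(F)$. In view of
\eqref{classes}, it remains to show that, under~\eqref{link}, $R$ is $m$-small if
and only if $Q$ is.

\emph{Remainders.} Put
\[
 S=\sum_{j=0}^ms_jz^{-j},\qquad
 T=A-Bz^{-1}-\sum_{j=0}^{m-2}s_j^{(1)}z^{-j-2}.
\]
Then $SA^{-1}-I$ and $A^{-1}T-I$ are $O(1/y)$. By~\eqref{formal}, so is
$z^m(SA^{-1}T-A)$. Equation~\eqref{link} reads
\[
 (S-z^{-m}R)\,A^{-1}\,(T+z^{-m}Q)=A .
\]
Multiplying out gives
\[
 R-Q=z^m(SA^{-1}T-A)+(SA^{-1}-I)Q-R(A^{-1}T-I)-z^{-m}RA^{-1}Q .
\]
Hence there is a constant $c$ such that, for $z=iy$ with $y\ge1$,
\begin{equation}\label{key}
 \norm{R-Q}\le c\,\Bigl(\frac{1+\norm{R}+\norm{Q}}{y}
 +\frac{\norm{R}\,\norm{Q}}{y^m}\Bigr).
\end{equation}
This inequality is symmetric in $R$ and $Q$, so one direction suffices. Suppose
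that $R$ is $m$-small. Then \eqref{key} gives $\norm{Q}\le o(1)+o(1)\norm{Q}$, and
thus $Q\to0$. If $m=0$, we are done. If $m\ge1$, then \eqref{key} now gives
$R-Q=O(1/y)$, so $Q$ is $m$-small along with $R$.
\end{proof}

\section{Description of the Set $\cF[s]$}

It remains to iterate Proposition~\ref{step}. For $0\le k\le n$ put
$A_k=s_0^{(k)}$ and $B_k=s_1^{(k)}$, except that $B_n=0$ if $m=2n$. Define the
matrix polynomials
\[
 V_k(z)=\begin{pmatrix}0&-A_k\\ A_k^+&zI-A_k^+B_k\end{pmatrix},\qquad
 \begin{pmatrix}v_{11}&v_{12}\\ v_{21}&v_{22}\end{pmatrix}=V_0V_1\cdots V_n .
\]
The following statement comprises the two main theorems of \cite[Section~12]{FKM}.

\begin{thm}\label{main}
Let $s=(s_j)_{j=0}^m$ be extendable. Let $\cP=\Pev_q[L_n]$ if $m=2n$, and let
$\cP=\Pod_q[L_n]$ if $m=2n+1$.
\begin{enumerate}
\item[(a)] For each $G\in\cP$, the function $v_{21}G+v_{22}$ is invertible
throughout $\Pi_+$. The formula
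\begin{equation}\label{lft}
 F=(v_{11}G+v_{12})(v_{21}G+v_{22})^{-1}
\end{equation}
defines a bijection $G\mapsto F$ from $\cP$ onto $\cF[s]$.
\item[(b)] Given $F\in\cF[s]$, put $F_0=F$ and $F_{k+1}=\Psi_{A_k,B_k}(F_k)$ for
$0\le k\le n$. Then $F_k\in\cF[s^{(k)}]$ for $0\le k\le n$, and the parameter of
$F$ in~\eqref{lft} is $G=F_{n+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{alg}, all $s^{(k)}$ are extendable and $A_n=L_0[s^{(n)}]=L_n[s]$.
Hence $\cG[s^{(n)}]=\cP$, and Proposition~\ref{step} provides a chain of bijections
\[
 \cP\longrightarrow\cF[s^{(n)}]\longrightarrow\cdots\longrightarrow
 \cF[s^{(1)}]\longrightarrow\cF[s].
\]
The arrow ending at $\cF[s^{(k)}]$ is $\Phi_{A_k,B_k}$, with inverse
$\Psi_{A_k,B_k}$. Let $G=F_{n+1},F_n,\dots,F_0$ be corresponding elements along the
chain. The functions $D_k=zI+A_k^+(F_{k+1}-B_k)$ are invertible, and
\[
 V_k\begin{pmatrix}F_{k+1}\\ I\end{pmatrix}
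 =\begin{pmatrix}-A_k\\ D_k\end{pmatrix}
 =\begin{pmatrix}F_k\\ I\end{pmatrix}D_k .
\]
Consequently $v_{21}G+v_{22}=D_0\cdots D_n$ and $v_{11}G+v_{12}=F_0D_0\cdots D_n$.
So the composite bijection is~\eqref{lft}, which proves both parts.
\end{proof}

By~(b), $A_k$ and $B_k$ are the moments of orders $0$ and $1$ of the measure of
$F_k$, apart from the convention $B_n=0$ for $m=2n$. Thus $F_{n+1}$ is the
$(m+1)$-th Schur--Nevanlinna transform of $F$ in the sense of
\cite[Section~11]{FKM}. The other descriptions in \cite[Section~12]{FKM} now
follow at once.

\begin{cor}
In the setting of Theorem~\ref{main}, let $r=\rank L_n$.
\begin{enumerate}
\item[(a)] Problem~$\mathsf{M}(s)$ is solvable. Its solution is unique if and only
if $r=0$, and then $\cF[s]=\{v_{12}v_{22}^{-1}\}$.
\item[(b)] Let $r\ge1$, and let the columns of the $q\times r$ matrix $U$ be an
orthonormal basis of $\ran L_n$. Substituting $G=UgU^*$ in~\eqref{lft} gives a
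bijection onto $\cF[s]$ from $\Pev_r[I_r]$ if $m$ is even, and from $\Pod_r[I_r]$
if $m$ is odd. Its inverse is $F\mapsto U^*F_{n+1}U$. If $H_n>0$, then $r=q$ and
one may take $U=I$.
\end{enumerate}
\end{cor}

\begin{proof}
The class $\cP$ contains the functions $0$ and $-L_n/z$, and it equals $\{0\}$ if
$L_n=0$. This gives~(a). By Remark~\ref{mat}(a), the kernel condition in
Definition~\ref{small} says that $G=UgU^*$ with $g=U^*GU$. The remaining
conditions hold for $G$ exactly when they hold for $g$, which gives~(b).
\end{proof}

\appendix
\section{On the Definitions of the Function Classes}\label{app}

This appendix is not used in the proofs. It confirms that Theorem~\ref{main}
concerns the same classes as~\cite{FKM}. Let $G\in\Rq$ have the triple
$(\alpha,\beta,\nu)$. If $\nu$ has a first moment, put
$\gamma=\alpha-\int t\,\nu(dt)$ and $\mu(dt)=\frac{1+t^2}{1+|t|}\,\nu(dt)$. In
\cite{FKM}, membership in the three classes amounts to the following conditions.
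\begin{itemize}
\item $\Pev_q[A]$: $G(iy)/y\to0$ and $\ker A\subseteq\ker\alpha\cap\ker\nu(\R)$.
\item $\Pod_q[A]$: $\int_1^\infty\norm{\im G(iy)}\,dy/y<\infty$, $\gamma=0$, and
$\ker A\subseteq\ker\mu(\R)$.
\item $\cF[s]$: $\sup_{y\ge1}y\norm{\im G(iy)}<\infty$, $\gamma=0$, and
$(1+t^2)\,\nu(dt)$ solves Problem~$\mathsf{M}(s)$.
\end{itemize}

We have $G(i)=\alpha+i(\beta+\nu(\R))$. If $G(i)u=0$, then
$u^*(\beta+\nu(\R))u=0$, so $\beta u=\nu(\R)u=0$ and $\alpha u=0$. These equations
in turn give $G(z)u=0$ for all $z$. The common kernel of the values of $G$ is
therefore $\ker\alpha\cap\ker\beta\cap\ker\nu(\R)$. Since $G(iy)/y\to0$ means
$\beta=0$, the two definitions of $\Pev_q[A]$ agree.

Next, we have
\[
 \im G(iy)=y\beta+\int_\R\frac{y(1+t^2)}{t^2+y^2}\,\nu(dt).
\]
Taking traces and using Tonelli's theorem, we see that
$\int_1^\infty\norm{\im G(iy)}\,dy/y$ is finite exactly when $\beta=0$ and
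$\int|t|\,\tr\nu(dt)<\infty$. In that case
\begin{equation}\label{gamma}
 G(z)=\gamma+\int_\R\frac{1+t^2}{t-z}\,\nu(dt),
\end{equation}
and $G(iy)\to\gamma$ by dominated convergence. If $\gamma=0$, then
$\ker\nu(\R)\subseteq\ker\alpha$. Moreover, $\ker\mu(\R)=\ker\nu(\R)$, because the
density of $\mu$ is positive. So the two definitions of $\Pod_q[A]$ agree.

Finally, a function satisfying the third set of conditions is, by~\eqref{gamma},
the Stieltjes transform of the solution $(1+t^2)\,\nu(dt)$. Conversely, the
Stieltjes transform of a solution $\sigma$ is $O(1/y)$ and has the
form~\eqref{gamma} with $\gamma=0$ and $\nu(dt)=(1+t^2)^{-1}\sigma(dt)$. So the two
definitions of $\cF[s]$ agree as well.

\end{document}
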